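# The Tournament Equilibrium Set May Be Disjoint from the Minimal Covering Set and the Minimal Extending Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** A basic way to compare two methods for choosing from a tournament is to ask whether one always selects a subset of what the other selects. Among the commonly studied tournament solutions, two such questions have remained open: whether the tournament equilibrium set (TEQ) is contained in the minimal extending set (ME), and whether ME is contained in the minimal covering set (MC). We show that both inclusions fail. Moreover, there is a tournament in which ME and MC consist of the same seven alternatives and TEQ contains none of them.

## 1 Introduction

When alternatives are compared in pairs, for instance by majority vote, every alternative may lose to some other. Tournament solutions specify which alternatives should be chosen nonetheless. Much of their theory concerns which solutions refine which others, and which always have a winner in common (see, e.g., Laslier, 1997).

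Three of the most selective solutions are the minimal covering set MC (Dutta, 1988), the tournament equilibrium set TEQ (Schwartz, 1990), and the minimal extending set ME (Brandt, 2011). Schwartz conjectured that every tournament has only one minimal retentive set. This would have implied

$$\mathit{TEQ}\subseteq \mathit{ME}\subseteq \mathit{MC}$$

(Laffond et al., 1993; Brandt, 2011). The conjecture was refuted by Brandt et al. (2013), and Brandt and Seedig (2013) found a counterexample of order 24. Many properties of ME were subsequently settled by Brandt et al. (2017), but the two inclusions were not. Brandt and Grundbacher (2023), who separated the Banks set from the bipartisan set, single them out as the "two remaining open questions concerning the inclusion relationships between commonly studied tournament solutions."

We answer both questions in the negative. We first give a tournament in which an entire minimal extending set lies outside MC (Theorem 1). We then refine the construction to obtain a tournament in which TEQ is disjoint from both ME and MC (Theorem 2). In particular, TEQ does not refine MC either. Neither result has room for the obvious strengthening: ME and MC always intersect, and TEQ always lies in the iterated Banks set and the iterated uncovered set, the standard coarsenings of ME and MC. Our tournaments come from the probabilistic method and are extremely large. We do not determine the order of the smallest examples.

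The main device resembles one in the NP-hardness proof for TEQ by Brandt, Fischer, and Harrenstein (2007), a bound since raised to PSPACE-completeness by Dickey and Terzoglou (2026). Brandt et al. arrange alternatives in levels and add, for each level, an alternative that loses to this level and beats all other levels. We call such an alternative a *guard*. A transitive set escapes the guards only by visiting every level, and TEQ is analyzed by descending through nested dominator sets. In their reduction the guards are linearly ordered. We arrange ours in a cycle, which makes them a covering set. We then choose the levels so that the descent always eliminates every guard, using a three-part version of the counting argument of Brandt et al. (2013).

## 2 Preliminaries

A *tournament* $T=(A,\succ)$ consists of a finite set $A$ of alternatives and an asymmetric and complete *dominance relation* $\succ$ on $A$. We identify subsets of $A$ with the subtournaments they induce. We write $X\succ Y$, and say that $X$ dominates $Y$, if $x\succ y$ for all $x\in X$ and $y\in Y$. Braces around singletons are omitted. The *dominators* of $Q$ in $X$ are

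$$\overline D_X(Q)=\{x\in X: x\succ Q\},$$

and the subscript is dropped if $X=A$. A *Condorcet winner* of $X$ is an element that dominates all other elements of $X$. A *chain* is a possibly empty subset on which $\succ$ is transitive. The Condorcet winner of a non-empty chain is its *top*.

The *Banks set* $\mathit{BA}(X)$ consists of the tops of the inclusion-maximal chains in $X$ (Banks, 1985). Equivalently, $a\in \mathit{BA}(X)$ if and only if $a$ is the top of a chain $Q\subseteq X$ with $\overline D_X(Q)=\emptyset$.

**Definition 1 (Minimal covering set).** A set $M\subseteq A$ is *covering* if for every $w\in A\setminus M$ there is some $m\in M$ that dominates $w$ as well as every element of $M$ dominated by $w$. Every tournament $T$ has a unique inclusion-minimal covering set (Dutta, 1988; see Brandt, 2011, for this formulation), denoted by $\mathit{MC}(T)$.

**Definition 2 (Minimal extending set).** A non-empty set $E\subseteq A$ is *extending* if $w\notin \mathit{BA}(E\cup\{w\})$ for all $w\in A\setminus E$. The union of all inclusion-minimal extending sets is denoted by $\mathit{ME}(T)$.

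By the second description of the Banks set, $E$ is extending if and only if the following holds.

> **(E)** For every $w\in A\setminus E$ and every chain $Q\subseteq E$ with $w\succ Q$, there is some $b\in E$ with $b\succ Q\cup\{w\}$.

Every covering set is thus extending. Hence $\mathit{MC}(T)$ contains a minimal extending set, and ME and MC always intersect. The next lemma is immediate from (E).

**Lemma 1.** *Let $E$ be extending and $Q\subseteq E$ a chain. If $\overline D(Q)$ is non-empty, then it meets $E$. If it has a Condorcet winner, then this alternative is in $E$.*

**Definition 3 (Tournament equilibrium set).** Let $\mathit{TEQ}(\emptyset)=\emptyset$. A non-empty set $Z\subseteq X$ is *retentive in $X$* if $\mathit{TEQ}(\overline D_X(z))\subseteq Z$ for all $z\in Z$. For non-empty $X$, the set $\mathit{TEQ}(X)$ is the union of all inclusion-minimal retentive sets in $X$.

A non-empty set $X$ is retentive in itself, and unions of retentive sets are retentive. So $\mathit{TEQ}(X)$ is non-empty and retentive in $X$. We need three further standard facts.

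**Lemma 2.** *Let $X\subseteq A$ be non-empty.*

1. *No element of $X$ dominates a set that is retentive in $X$.*
2. *If $X$ has a Condorcet winner $w$, then $\mathit{TEQ}(X)=\{w\}$.*
3. *Let $Y\subseteq X$ satisfy $\mathit{TEQ}(\overline D_X(y))\subseteq Y$ for all $y\in Y$. If no subset of $X\setminus Y$ is retentive in $X$, then $\mathit{TEQ}(X)\subseteq Y$.*

*Proof.* For (1), let $X$ be a smallest counterexample, with $x\in X$ dominating the retentive set $Z$. Pick $z\in Z$. The set $X'=\overline D_X(z)$ is smaller than $X$ and contains $x$. Since $\mathit{TEQ}(X')\subseteq Z$, the alternative $x$ dominates a retentive set in $X'$, a contradiction.

For (2), the set $\{w\}$ is retentive, and by (1) every retentive set contains $w$.

For (3), every minimal retentive set $Z$ meets $Y$. Then $Z\cap Y$ is retentive, and so $Z\subseteq Y$. ∎

As an example, which will be reused in Section 5, consider the tournament $K$ on $V=\{1,\dots,7,d\}$ given by Table 1.

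| $k$ | $\overline D_V(k)$ | $\mathit{TEQ}(\overline D_V(k))$ |
|---|---|---|
| $1$ | $\{3,6,7\}$ | $\{7\}$ |
| $2$ | $\{1,4,6,7\}$ | $\{4,6,7\}$ |
| $3$ | $\{2,6,7,d\}$ | $\{7\}$ |
| $4$ | $\{1,3,6,d\}$ | $\{6\}$ |
| $5$ | $\{1,2,3,4,d\}$ | $\{1,2,3\}$ |
| $6$ | $\{5,7\}$ | $\{5\}$ |
| $7$ | $\{4,5\}$ | $\{4\}$ |
| $d$ | $\{1,2,6,7\}$ | $\{7\}$ |

*Table 1: The tournament $K$. Each singleton in the last column is the Condorcet winner of the dominator set next to it.*

The last column shows that $\mathit{TEQ}(K)=\{1,\dots,7\}$. Extending sets, by contrast, cannot avoid $d$. That ME may select more than TEQ is known (Brandt, 2011), and the subtournament $\overline D_V(5)$ is Schwartz's example of a Banks winner outside TEQ.

**Lemma 3.** *Every extending set $F$ of $K$ contains $3$, $4$, $5$, $7$, and $d$.*

*Proof.* By Lemma 1 and Table 1,

$$3\in F\ \Rightarrow\ 7\in F\ \Rightarrow\ 4\in F\ \Rightarrow\ 6\in F\ \Rightarrow\ 5\in F.$$

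Applying (E) with $Q=\emptyset$ shows that $F$ contains $6$ or one of its dominators $5$ and $7$. In each case $5\in F$.

Next, $\overline D_V(\{1,5\})=\{3\}$. If $1\notin F$, then (E) with $Q=\{5\}$ and $w=1$ gives $3\in F$. If $1\in F$, Lemma 1 gives $3\in F$. Hence $F$ also contains $7$ and $4$. Finally, $\{3,4,5\}$ is a chain whose only dominator is $d$, so $d\in F$. ∎

We close this section by recording which inclusions do hold for TEQ. The observation is simple and may be folklore. It is not used in the later proofs.

**Proposition 1.** *If $\mathit{BA}(X)\subseteq Y\subseteq X$, then $\mathit{TEQ}(Y)=\mathit{TEQ}(X)$.*

*Proof.* We use induction on $|X|$, the empty case being trivial. Let $y\in Y$. If a non-empty chain in $\overline D_X(y)$ has no dominator in $\overline D_X(y)$, then adding $y$ yields a chain with the same top and no dominator in $X$. Thus $\mathit{BA}(\overline D_X(y))\subseteq \mathit{BA}(X)\subseteq Y$, and the induction hypothesis gives $\mathit{TEQ}(\overline D_Y(y))=\mathit{TEQ}(\overline D_X(y))$. So a subset of $Y$ is retentive in $Y$ if and only if it is retentive in $X$. Since $\mathit{TEQ}(X)\subseteq \mathit{BA}(X)$ (Schwartz, 1990), all minimal retentive sets in $X$ are subsets of $Y$, and the claim follows. ∎

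Consequently, TEQ is contained in every iterate of the Banks set. The same is true for every iterate of the uncovered set, as the uncovered set contains the Banks set.

## 3 A Tournament with Three Mutually Dominating Levels

Brandt et al. (2013) constructed a tournament with two parts such that every chain in either part is dominated by an element of the other. A cycle of guards calls for three parts. We follow their idea of indexing new alternatives by short lists of old ones. In addition, each list in the middle part is repeated many times.

**Lemma 4.** *There is a tournament on a set $U=U_1\cup U_2\cup U_3$, with $U_1,U_2,U_3$ pairwise disjoint and non-empty, such that for each $i$, every chain in $U\setminus U_i$ is dominated by some element of $U_i$.*

*Proof.* For each integer $r\ge1$ there is a tournament of order $2^r$ in which all chains have at most $3r$ elements (Erdős and Moser, 1964). Indeed, in a uniformly random tournament the expected number of chains of size $t=2r+2$ is at most $2^{rt}2^{-t(t-1)/2}<1$.

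Let $s=50$, $t_1=3s$, $t_2=12s^2$, and $t_3=153s^4$. Let $U_1$ be a set of size $2^s$, and let

$$U_2=U_1^{\,t_1}\times\{1,\dots,2^s\},\qquad U_3=U_1^{\,t_1}\times U_2^{\,t_2},$$

regarded as pairwise disjoint sets. Their sizes are powers of two, with

$$\log_2|U_2|=3s^2+s\le4s^2,\qquad \log_2|U_3|\le 3s^2+48s^4\le51s^4.$$

We can therefore define $\succ$ within each $U_i$ so that chains in $U_i$ have at most $t_i$ elements.

An element of $U_2$ includes a list of $t_1$ elements of $U_1$. It dominates those listed and is dominated by the rest of $U_1$. Likewise, an element of $U_3$ dominates the elements of $U_1\cup U_2$ that occur in its two lists and is dominated by the rest of $U_1\cup U_2$. Observe that

$$t_1(t_2+t_3)\le t_2t_3=1836s^6<2^s.$$

Now let $Q$ be a chain, so that $|Q\cap U_i|\le t_i$ for each $i$.

- If $Q\subseteq U_1\cup U_2$, then some element of $U_3$ lists all of $Q$ and so dominates it.
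- If $Q\subseteq U_1\cup U_3$, then at least $2^s$ elements of $U_2$ list all of $Q\cap U_1$. At most $t_2t_3$ of them are dominated by a member of $Q\cap U_3$. Any other one dominates $Q$.
- If $Q\subseteq U_2\cup U_3$, then at most $t_1(t_2+t_3)$ elements of $U_1$ are dominated by a member of $Q$. Any other element of $U_1$ dominates $Q$. ∎

We fix such a tournament $U$ and call $U_1$, $U_2$, and $U_3$ its *levels*. From now on, indices of levels and guards are taken modulo three.

## 4 Non-Inclusion of the Minimal Extending Set in the Minimal Covering Set

Our first construction attaches one guard to each level of $U$.

**Definition 4 (ME construction).** The tournament $T^{ME}$ arises from $U$ by adding a set $C=\{c_1,c_2,c_3\}$ of guards such that, for all $i$ and $j$,

1. $c_{i-1}\succ c_i$,
2. $U_i\succ c_i$, and
3. $c_j\succ U_i$ if $j\ne i$.

**Theorem 1.** *The minimal covering set of $T^{ME}$ is $C$, and $T^{ME}$ has a minimal extending set disjoint from $C$. In particular, ME is not contained in MC.*

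*Proof.* An alternative $u\in U_i$ dominates no guard other than $c_i$, and $c_{i-1}$ dominates both $u$ and $c_i$. Hence $C$ is covering and $\mathit{MC}(T^{ME})\subseteq C$. Moreover, $c_{i-1}$ is the Condorcet winner of $\overline D(c_i)=\{c_{i-1}\}\cup U_i$. Since the minimal covering set is extending, Lemma 1 shows that it contains all three guards.

Now consider a guard $c_i$ and a chain $Q\subseteq U$ with $c_i\succ Q$. Then $Q$ misses $U_i$. By Lemma 4 some $u\in U_i$ dominates $Q$, and $u$ also dominates $c_i$. Thus $U$ satisfies (E) and contains a minimal extending set. ∎

## 5 Disjointness of the Tournament Equilibrium Set from the Minimal Covering and Extending Sets

In $T^{ME}$ the guards form a minimal retentive set, so they all belong to TEQ. To obtain our main result we make two changes. First, we enlarge the set of guards so that every retentive set containing a guard must also reach into the levels. Second, we use seven copies of $U$, arranged according to the tournament $K$ of Table 1. The alternative $d$ of $K$ remains a single alternative that belongs to no level. TEQ never reaches $d$, whereas an extending set that tries to avoid the guards has to include $d$, and is then forced to include the guards after all.

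**Definition 5 (TEQ construction).** Let $B_1,\dots,B_7$ be disjoint copies of $U$ and let $B_d=\{d\}$. We call these sets *blocks*. Put $L=B_1\cup\dots\cup B_7$ and $B=L\cup\{d\}$. Let $L_i$, the $i$th *level*, be the union of the seven copies of $U_i$. Define $\pi\colon B\to V$ by $\pi(x)=k$ for $x\in B_k$. The set of *guards* consists of seven further alternatives,

$$M=C_1\cup C_2\cup C_3\cup\{p\},\qquad\text{where } C_i=\{q_i,c_i\}.$$

The tournament $T^{TEQ}$ on $A=B\cup M$ agrees with $U$ on each of $B_1,\dots,B_7$ and satisfies, for all $k,l\in V$ and all $i$ and $j$,

1. $B_k\succ B_l$ if $k\succ l$ in $K$,
2. $q_i\succ c_i$, $\;C_{i-1}\succ C_i$, and $c_i\succ p\succ q_i$,
3. $L_i\succ C_i$, and $C_j\succ L_i$ if $j\ne i$,
4. $C_i\succ d$ and $B\succ p$.

These conditions determine the dominance relation. The order of $T^{TEQ}$ is $7|U|+8<2^{2^{29}}$. The dominator sets of the guards are

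$$\overline D(c_i)=\{q_i\}\cup C_{i-1}\cup L_i,\qquad \overline D(q_i)=\{p\}\cup C_{i-1}\cup L_i,\qquad \overline D(p)=\{c_1,c_2,c_3\}\cup B.$$

We first examine what the presence of a single guard entails.

**Lemma 5.** *Every retentive set in $T^{TEQ}$ that meets $M$ contains $p$. Every extending set of $T^{TEQ}$ that meets $M\setminus\{p\}$ contains $M$.*

*Proof.* The Condorcet winner of $\overline D(c_i)$ is $q_{i-1}$. By Lemmas 1 and 2(2), a retentive or extending set that contains $c_i$ also contains $q_{i-1}$. It thus suffices to consider sets that contain some $q_i$.

Let $X=\overline D(q_i)$. For every $x\in X$ the set $\overline D_X(x)$ has a Condorcet winner $\sigma(x)$:

- If $x\in L_i$, then $C_{i-1}\subseteq\overline D_X(x)\subseteq C_{i-1}\cup L_i$ and $\sigma(x)=q_{i-1}$.
- If $x=c_{i-1}$, then $\overline D_X(x)=\{q_{i-1}\}$ and $\sigma(x)=q_{i-1}$.
- If $x=q_{i-1}$, then $\overline D_X(x)=\{p\}$ and $\sigma(x)=p$.
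- If $x=p$, then $\overline D_X(x)=\{c_{i-1}\}\cup L_i$ and $\sigma(x)=c_{i-1}$.

Hence every non-empty subset of $X$ that is closed under $\sigma$ contains $C_{i-1}\cup\{p\}$.

By Lemma 2(2), $\mathit{TEQ}(X)$ is such a subset. So a retentive set containing $q_i$ contains $p$.

If $E$ is extending and $q_i\in E$, then $E\cap X$ is such a subset as well. This follows from Lemma 1, applied to the chain $\{q_i\}$ and to the chains $\{q_i,x\}$ with $x\in E\cap X$. Thus $C_{i-1}\cup\{p\}\subseteq E$. Repeating the argument with $q_{i-1}$ and $q_{i-2}$ gives $M\subseteq E$. ∎

**Lemma 6.** *Every extending set of $T^{TEQ}$ contains $M$.*

*Proof.* By Lemma 5, it suffices to derive a contradiction from an extending set $E$ with $E\cap M\subseteq\{p\}$. Since $B\succ p$, any element of $E$ that dominates an element of $B$ is itself in $B$. Also $E\cap B\ne\emptyset$, because by (E) some element of $E$ dominates $c_1$, and $p$ does not.

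We first show that $F=\pi(E\cap B)$ is extending in $K$. Let $w\in V\setminus F$ and let $P\subseteq F$ be a chain with $w\succ P$. Among the chains $Q\subseteq E\cap B$ with $\pi(Q)=P$, choose an inclusion-maximal one. Any $x\in B_w$ lies outside $E$ and dominates $Q$. By (E), some $b\in E\cap B$ dominates $Q\cup\{x\}$. We have $\pi(b)\notin P$ by the maximality of $Q$, and $\pi(b)\neq w$ because $w\notin F$. Therefore $\pi(b)\succ P\cup\{w\}$, as required. Lemma 3 now shows that $E$ contains $d$ and meets $B_3$, $B_4$, $B_5$, and $B_7$.

We next show that $E\cap B_4$ meets all three levels. Let $u\in E\cap B_7$ and let $Q$ be an inclusion-maximal chain in $E\cap B_4$. As $B_4\succ B_7$, the set $Q\cup\{u\}$ is a chain. Suppose that $Q$ misses some level. By Lemma 4 there is an $x\in B_4$ with $x\succ Q$, and $x\notin E$ by the maximality of $Q$. By (E), some $b\in E\cap B$ dominates $Q\cup\{u,x\}$. Table 1 gives

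$$\pi(b)\in\bigl(\{4\}\cup\overline D_V(4)\bigr)\cap\bigl(\{7\}\cup\overline D_V(7)\bigr)=\{4\},$$

which contradicts the maximality of $Q$.

We can therefore pick $u_k\in E\cap B_k$ for $k=3,4,5$ such that $u_4$ and $u_5$ belong to the same level. The chain $\{d,u_3,u_4,u_5\}$ then misses some level $L_i$, and so is dominated by $c_i\notin E$. By (E), it is also dominated by some $b\in E\cap B$. From $b\succ d$ we get $\pi(b)\in\{1,2,6,7\}$. Hence $\pi(b)$ dominates $\{3,4,5\}$ in $K$. But the only dominator of this set is $d$, a contradiction. ∎

We now turn to TEQ. The following notion isolates the property of $K$ that is needed for the descent through dominator sets. Let $S\subseteq V$ and $R\subseteq S\setminus\{d\}$. By recursion on $|S|$, we call $R$ *safe in $S$* if either $S=\emptyset$ or both of the following hold:

- some $r\in R$ dominates $S\setminus R$, and
- for each $r\in R$, some subset of $R$ is safe in $\overline D_S(r)$.

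In particular, if $S$ has a Condorcet winner $w\ne d$, then $\{w\}$ is safe in $S$.

**Lemma 7.** *For each $k\in\{1,\dots,7\}$, some set is safe in $\overline D_V(k)$.*

*Proof.* For $k\notin\{2,5\}$, the set $\overline D_V(k)$ has a Condorcet winner other than $d$.

For $k=2$, let $S=\{1,4,6,7\}$ and $R=\{4,6,7\}$. Then $6\succ1$. The sets $\overline D_S(4)=\{1,6\}$, $\overline D_S(6)=\{7\}$, and $\overline D_S(7)=\{4\}$ have Condorcet winners $6$, $7$, and $4$, all of which are in $R$.

For $k=5$, let $S=\{1,2,3,4,d\}$ and $R=\{1,2,3\}$. Then $1\succ\{4,d\}$. The sets $\overline D_S(1)=\{3\}$, $\overline D_S(2)=\{1,4\}$, and $\overline D_S(3)=\{2,d\}$ have Condorcet winners $3$, $1$, and $2$, all of which are in $R$. ∎

**Lemma 8.** *For every $G\subseteq M$, the set $L$ is retentive in $B\cup G$.*

*Proof.* Fix $G$. We prove the following stronger claim.

> Let $Q\subseteq L$ be a non-empty chain with top in $B_k$. Let $X=\overline D_{B\cup G}(Q)$, and let $R$ be safe in $S=\overline D_V(\pi(Q))$. Then $\mathit{TEQ}(X)\subseteq\pi^{-1}(R\cup\{k\})$.

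For singletons $Q$, the claim and Lemma 7 yield the lemma, because $d\notin R\cup\{k\}$.

We prove the claim by induction on $|X|$. The case $X=\emptyset$ is trivial, so assume $X\neq\emptyset$.

We begin by describing $X$. The block $B_k$ dominates every other block that meets $Q$, so no such block meets $X$. A block that misses $Q$ is contained in $X$ if its index is in $S$, and is disjoint from $X$ otherwise. Hence

$$X=(X\cap M)\ \cup\ \pi^{-1}(S)\ \cup\ \overline D_{B_k}(Q\cap B_k).$$

Moreover, $p\notin X$, and $X$ can meet $C_i$ only if $Q$ misses $L_i$. As $Q$ meets some level $L_j$, the set $X\cap M$ is contained in the chain $C_{j+1}\cup C_{j+2}$. Put

$$Y=X\cap\pi^{-1}(R\cup\{k\})\qquad\text{and}\qquad N=\pi^{-1}(S\setminus R).$$

Then $Y\subseteq L$ and $X\setminus Y=(X\cap M)\cup N$. We verify the two hypotheses of Lemma 2(3).

For the first, let $y\in Y$. Then $Q\cup\{y\}$ is a chain in $L$ with top $y$, and its dominator set in $B\cup G$ is $\overline D_X(y)\subsetneq X$. If $\pi(y)=k$, the induction hypothesis applies to this chain with the same $k$, $S$, and $R$. If $\pi(y)=r\in R$, it applies with $r$, $\overline D_S(r)$, and a subset of $R$ that is safe in $\overline D_S(r)$. In both cases $\mathit{TEQ}(\overline D_X(y))\subseteq Y$.

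For the second, we first observe the following.

> $(*)$ If $Q$ misses $L_i$, then some $x\in X\cap L_i$ dominates $N$.

If $S\ne\emptyset$, take $r\in R$ with $r\succ S\setminus R$, and let $x$ be any element of $B_r\cap L_i$. If $S=\emptyset$, then $N=\emptyset$, and Lemma 4 provides an $x\in B_k\cap L_i$ that dominates $Q\cap B_k$ and hence lies in $X$. This proves $(*)$.

Now suppose that $Z\subseteq X\setminus Y$ is retentive in $X$. If $Z\subseteq N$, then $S\neq\emptyset$. With $r$ as above, any element of $B_r\subseteq X$ dominates $Z$, contrary to Lemma 2(1).

So $Z\cap M$ is a non-empty chain. Let $g\in C_i$ be its top. Since $g\in X$, the chain $Q$ misses $L_i$, and we can choose $x$ as in $(*)$. As $L_i\succ C_i$, we have $x\in\overline D_X(g)$. On the other hand, the retentiveness of $Z$ and the choice of $g$ give

$$\mathit{TEQ}(\overline D_X(g))\subseteq Z\cap\overline D_X(g)\subseteq N.$$

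Thus $x$ dominates a retentive set in $\overline D_X(g)$, again contrary to Lemma 2(1).

Lemma 2(3) now yields $\mathit{TEQ}(X)\subseteq Y$, which proves the claim. ∎

**Theorem 2.** *The tournament $T=T^{TEQ}$ satisfies*

$$\mathit{ME}(T)=\mathit{MC}(T)=M\qquad\text{and}\qquad \mathit{TEQ}(T)\cap M=\emptyset.$$

*In particular, TEQ is contained neither in ME nor in MC.*

*Proof.* The guards dominated by an alternative $u\in L_i$ are those in $C_i\cup\{p\}$, and $c_{i-1}$ dominates these as well as $u$. The only guard dominated by $d$ is $p$, and $c_1$ dominates both $d$ and $p$. Hence $M$ is covering, and therefore extending. By Lemma 6, every extending set, and so every covering set, contains $M$. It follows that $\mathit{ME}(T)=\mathit{MC}(T)=M$.

Lemma 8 with $G=\{c_1,c_2,c_3\}$ shows that $L$ is retentive in $\overline D(p)$. So $L$ contains a minimal retentive set in $\overline D(p)$, and

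$$\mathit{TEQ}(\overline D(p))\cap L\ne\emptyset. \tag{1}$$

Suppose that some $Z\subseteq A\setminus L=M\cup\{d\}$ is retentive in $A$. As $c_1\succ d$, Lemma 2(1) rules out $Z=\{d\}$. Thus $Z$ meets $M$, and by Lemma 5 it contains $p$. But then $Z$ contains $\mathit{TEQ}(\overline D(p))$, which by (1) meets $L$, a contradiction.

Finally, Lemma 8 with $G=M$ shows that $L$ is retentive in $A$. Lemma 2(3) now gives $\mathit{TEQ}(T)\subseteq L$, and $L$ is disjoint from $M$. ∎

## References

J. S. Banks. Sophisticated voting outcomes and agenda control. *Social Choice and Welfare*, 1(4):295–306, 1985.

F. Brandt. Minimal stable sets in tournaments. *Journal of Economic Theory*, 146(4):1481–1499, 2011.

F. Brandt, M. Chudnovsky, I. Kim, G. Liu, S. Norin, A. Scott, P. Seymour, and S. Thomassé. A counterexample to a conjecture of Schwartz. *Social Choice and Welfare*, 40(3):739–743, 2013.

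F. Brandt, F. Fischer, and P. Harrenstein. Recognizing members of the tournament equilibrium set is NP-hard. arXiv:0711.2961, 2007.

F. Brandt and F. Grundbacher. The Banks set and the bipartisan set may be disjoint. arXiv:2308.01881, 2023.

F. Brandt, P. Harrenstein, and H. G. Seedig. Minimal extending sets in tournaments. *Mathematical Social Sciences*, 87:55–63, 2017.

F. Brandt and H. G. Seedig. A tournament of order 24 with two disjoint TEQ-retentive sets. arXiv:1302.5592, 2013.

E. Dickey and A. Terzoglou. The tournament equilibrium set is PSPACE-complete, even under hereditary uniqueness. arXiv:2611.17312, 2026.

B. Dutta. Covering sets and a new Condorcet choice correspondence. *Journal of Economic Theory*, 44(1):63–80, 1988.

P. Erdős and L. Moser. On the representation of directed graphs as unions of orderings. *Publications of the Mathematical Institute of the Hungarian Academy of Sciences*, 9:125–132, 1964.

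G. Laffond, J.-F. Laslier, and M. Le Breton. More on the tournament equilibrium set. *Mathématiques et Sciences Humaines*, 123:37–44, 1993.

J.-F. Laslier. *Tournament Solutions and Majority Voting*. Springer, 1997.

T. Schwartz. Cyclic tournaments and cooperative majority voting: A solution. *Social Choice and Welfare*, 7(1):19–29, 1990.
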